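\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=24cm,textwidth=16cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fix}{\mathrm{Fix}}

\title{Interaction graphs of isomorphic automata networks:\\ a converse to the feedback bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:Q^n\to Q^n$ be an automata network over an alphabet of size $q$. If its interaction graph has a feedback vertex set of size $\tau$, then $f^\ell$ has at most $q^{\tau\ell}$ fixed points, for every $\ell$. Does the feedback number say anything else about the dynamics up to isomorphism? We show that it says almost nothing else. Let $\tau(f)$ be the least feedback number of a network isomorphic to $f$, and let $\eta(f)=\max_\ell \frac1\ell\log_q|\Fix(f^\ell)|$. For even $q$, and in particular for all Boolean networks, we prove that $\tau(f)=\eta(f)+O(\sqrt{n\log n})$. For odd $q$, limit cycles of length two create a parity obstruction: we prove that $\tau(f)\leq 2\eta(f)+O(\sqrt{n\log n})$, and that the factor $2$ is optimal. Over any alphabet, it follows that every nilpotent network, and almost every network, is isomorphic to one whose interaction graph becomes acyclic after deleting $O(\sqrt{n\log n})$ vertices.
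\end{abstract}

\section{Introduction}

Fix an alphabet $Q$ with $q\geq 2$ letters. By an \emph{automata network} with $n$ components we mean any map
\[
f=(f_1,\dots,f_n):Q^n\to Q^n.
\]
These maps form the set $F(n,q)$, and those with $q=2$ are the \emph{Boolean networks}. Two digraphs are attached to $f$. Its \emph{dynamics} $\Gamma(f)$ has the arcs $x\to f(x)$ for $x\in Q^n$. Its \emph{interaction graph} $G(f)$, on $[n]=\{1,\dots,n\}$, has an arc $j\to i$ whenever $f_i$ depends on $x_j$. Two networks are \emph{isomorphic} when their dynamics are, that is, when they are conjugate by a permutation of $Q^n$.

\medskip
In models of gene networks one usually knows $G(f)$ much better than $f$, and a large part of the theory aims at deducing properties of $\Gamma(f)$ from $G(f)$; see the survey \cite{G20}. Its basic results involve the \emph{feedback number} $\tau(G)$, the least number of vertices meeting all the cycles of $G$, loops included. By Robert's theorem \cite{R86}, $f^n$ is constant when $\tau(G(f))=0$. By the \emph{feedback bound} \cite{A08,R07}, $f$ has at most $q^{\tau(G(f))}$ fixed points. The same argument, recalled in Section~\ref{sec:lower}, bounds the set $\Fix(f^\ell)$ of fixed points of each iterate:
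\begin{equation}\label{eq:fb}
|\Fix(f^\ell)|\leq q^{\ell\,\tau(G(f))}\qquad\text{for all }\ell\geq 1.
\end{equation}

\medskip
The conclusions of these results depend only on the isomorphism class of $f$, whereas their hypotheses do not. This led Bridoux, Perrot, Picard Marchetto and Richard \cite{BPPR23} to introduce the set $\G(f)$ of digraphs $G(h)$ with $h$ isomorphic to $f$. They showed that $\G(f)$ contains the complete digraph apart from a few exceptions, that one of its members has a vertex whose in-degree is bounded in terms of $q$, and that all its members may have $\lfloor n^2/4\rfloor$ arcs or more. Networks for which $\G(f)$ is very large are studied in \cite{BPR24}. Dynamics realizable with bounded in-degree are studied in \cite{ABG25}, which also treats some networks with feedback number one. Embeddings of dynamics into networks with more components are studied in \cite{CCDM26}.

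\medskip
Here we ask which dynamics are compatible with a given feedback number. In other words, we want to determine
\[
\tau(f)=\min\{\tau(G)\mid G\in\G(f)\}.
\]
The inequalities \eqref{eq:fb} say precisely that $\tau(f)$ is at least
\[
\eta(f)=\max_{\ell\geq 1}\ \frac1\ell\log_q|\Fix(f^\ell)|,
\]
where $\log_q0=-\infty$. This quantity ignores the transient part of the dynamics, which can be an arbitrary forest covering almost all of $Q^n$. Nevertheless, it determines $\tau(f)$ up to a sublinear term.

\begin{theorem}\label{thm:even}
Let $n\geq2$ and let $q$ be even. Every $f\in F(n,q)$ satisfies
\[
\eta(f)\leq\tau(f)\leq\eta(f)+O(\sqrt{n\log n}),
\]
where the implied constant is absolute.
\end{theorem}

So, for Boolean networks, \eqref{eq:fb} is essentially all that the feedback number has to say. If an isomorphism-invariant property holds whenever $\tau(G(f))\leq k$, then it holds whenever $\eta(f)\leq k-O(\sqrt{n\log n})$, regardless of the interaction graph. To our knowledge, the only general upper bound on $\tau(f)$ available before was the trivial one, $\lceil\log_q|f(Q^n)|\rceil$.

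Theorem~\ref{thm:even} is reminiscent of Krieger's theorem \cite{K82}, in which entropy and numbers of periodic points decide whether a subshift embeds in a full shift. In our setting, however, the map need not be invertible, and the encoding must use every configuration exactly once.

\medskip
For arbitrary alphabets we get the same bound, except that limit cycles of length two are charged twice as much.

\begin{theorem}\label{thm:all}
Let $n,q\geq 2$. Every $f\in F(n,q)$ satisfies
\[
\eta(f)\leq \tau(f)\leq\max\{\eta(f),\log_q|\Fix(f^2)|\}+O(\sqrt{n\log n}),
\]
where the implied constant is absolute. In particular, $\tau(f)\leq 2\eta(f)+O(\sqrt{n\log n})$.
\end{theorem}

Thus $\tau(f)=O(\sqrt{n\log n})$ whenever $f$ has a single limit cycle. This covers \emph{nilpotent} networks, those with a constant iterate, and gives an approximate converse to Robert's theorem. The same bound holds for almost all networks. Indeed, for a uniformly random $f$ the expectation of $|\Fix(f^\ell)|$ is at most $\ell$, so $\eta(f)>\sqrt n$ has probability at most $\sum_\ell \ell q^{-\ell\sqrt n}$, which tends to $0$.

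\medskip
The special role of length two is real, and the factor $2$ cannot be lowered.

\begin{theorem}\label{thm:odd}
Let $n\geq 2$ and let $q$ be odd. The network $f(x)=-x \bmod q$ satisfies $\tau(f)=n=2\eta(f)$.
\end{theorem}

The upper bounds are proved in four steps. Section~\ref{sec:slicings} reduces them to partitioning the configurations into pieces of equal size, called slices, on which $f$ acts without feedback. Section~\ref{sec:labels} finds such a partition, except that a few pieces are too small. Section~\ref{sec:base} fills these pieces when enough images lie outside short cycles, and Section~\ref{sec:short} handles the remaining case by induction. The lower bounds are in Section~\ref{sec:lower}, and open questions in Section~\ref{sec:conclusion}.

Several ideas are borrowed. The divisibility conditions of Section~\ref{sec:slicings} are a multi-level form of the nice partitions of \cite{BPPR23}. The routing lemma adapts the Bene\v{s} network \cite{B65}. Finding equal subset sums with sunflowers goes back to Erd\H{o}s and S\'ark\"ozy \cite{ES92}. The alternative between many leaves and many bare paths is standard in the embedding of spanning trees \cite{K10}.

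\paragraph{Notations and terminologies}

We take $Q=\{0,\dots,q-1\}$ and add words letter by letter modulo $q$. The length of a word $u$ is $|u|$, and $\log$ is in base $2$. Since $\tau(f)\leq n$, we may assume $n\geq 9$ when proving the upper bounds. A number is \emph{small} if it depends only on $n$ and $q$ and is at most $q^{O(\sqrt{n\log n})}$.

A \emph{system} is a map $f:V\to V$ on a non-empty set of at most $q^n$ \emph{points}. Its arcs, cycles and (weakly connected) components are those of $\Gamma(f)$, and a \emph{subsystem} is a union of components. A point is an \emph{image} if it has a pre-image, and a \emph{leaf} otherwise. The number of images is $\rho(f)$. For an integer $c\geq0$, the system is \emph{$c$-bounded} if $|\Fix(f^\ell)|\leq q^{c\ell}$ for all $\ell\geq 1$.

\section{Slicings}\label{sec:slicings}

This section translates the problem into a partition problem and gives three tools for solving it. Let $m\geq 0$ and $Y=Q^m$. For $0\leq d\leq m$, let $Y_d$ be the set of words of $Y$ that begin with $m-d$ zeros.

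A map $g:Y\to Y$ is \emph{triangular} if each $g_i(y)$ depends only on $y_1,\dots,y_{i-1}$. Constant maps are triangular, and so are the shifts
\[
\sigma_b(y)=(b,y_1,\dots,y_{m-1})\qquad(b\in Q).
\]
A multiset of pairs $(y,y')\in Y\times Y$ is \emph{triangular} if it is a sum of graphs $\{(y,g(y))\mid y\in Y\}$ of triangular maps. The \emph{tail count} of a multiset of pairs is the function giving the number of times each word occurs in first position. The \emph{head count} does the same for the second position.

\begin{definition}[$m$-slicing]
Let $f:V\to V$ be a system and $\lambda:V\to Y$ a labelling. A set $X\subseteq V$ is a \emph{block} of dimension $d$ if $\lambda$ maps $X$ bijectively onto $Y_d$ and there is a triangular map $g$ with $\lambda(f(x))=g(\lambda(x))$ for all $x\in X$. A \emph{slice} is a block of dimension $m$. It is \emph{active} if it contains an image, and \emph{idle} otherwise. An \emph{$m$-slicing} of $f$ is a labelling together with a partition of $V$ into slices.
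\end{definition}

For instance, the singletons form a $0$-slicing with $\rho(f)$ active slices.

\begin{lemma}\label{lem:slicing}
Let $k\geq0$ be an integer. If $f\in F(n,q)$ has an $m$-slicing with at most $q^k$ active slices, then $\tau(f)\leq k$.
\end{lemma}

\begin{proof}
There are $q^{n-m}$ slices, so we may assume $k\leq n-m$. Name the slices by the words of $Q^{n-m}$, giving the active ones names that vanish after position $k$. Let $\pi(x)$ be the name of the slice of $x$ followed by $\lambda(x)$. Then $\pi$ is a permutation of $Q^n$; let $h=\pi\circ f\circ\pi^{-1}$. Images lie in active slices, so $h_i=0$ for $k<i\leq n-m$. For $i>n-m$, triangularity shows that $h_i$ depends only on components smaller than $i$. Hence deleting $[k]$ from $G(h)$ leaves an acyclic digraph.
\end{proof}

From now on in this section $m\geq1$. If a block has dimension $d$ and map $g$, its \emph{missing pairs} are the pairs $(y,g(y))$ with $y\notin Y_d$. To turn the block into a slice, we must add one point realizing each of them.

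\begin{lemma}\label{lem:missing}
The map of a block can be chosen so that the head count of its missing pairs is at most $q$ everywhere.
\end{lemma}

\begin{proof}
Keep $g$ on $Y_d$, and redefine it by $g(y)=g(0)+\sigma_0(y)$ outside $Y_d$. This formula is at most $q$-to-one. For $i\leq m-d$, it also gives the correct value of $g_i$ on $Y_d$. For $i>m-d$, the letters $y_1,\dots,y_{i-1}$ tell whether $y\in Y_d$. So the new map is triangular.
\end{proof}

We always choose the maps of blocks in this way. Next we describe the head counts of triangular multisets. For $\mu:Y\to\Z$ and a word $u$, let $\mu[u]$ be the sum of $\mu$ over the words that begin with $u$.

\begin{definition}[divisible function, staircase]
A function $\mu:Y\to\Z$ is \emph{divisible} if $q^{m-|u|+1}$ divides $\mu[u]$ whenever $1\leq|u|\leq m$. It is a \emph{staircase} if $\mu=\sum_{d=0}^ma_d\mathbf 1_{Y_d}$ with integers $a_d$ such that $q$ divides $a_1,\dots,a_m$.
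\end{definition}

Both classes are closed under sums and differences.

\begin{lemma}\label{lem:divisible}
A non-negative function $\mu:Y\to\Z$ is the head count of a triangular multiset if and only if it is divisible. Moreover, a staircase whose sum over $Y$ is a multiple of $q^m$ is divisible.
\end{lemma}

\begin{proof}
For triangular $g$, whether $g(y)$ begins with $u$ depends only on the first $|u|-1$ letters of $y$. This gives necessity.

Conversely, let $\mu\geq0$ be divisible. Its sum is $sq^m$ for an integer $s$. For $j=0,\dots,m$ we build a map $G_j:[s]\times Q^j\to Q^j$ under which each $u$ has $\mu[u]/q^{m-j}$ pre-images. The map $G_0$ is trivial. Given $G_j$, split the pre-images of each $u$ into sets of sizes $\mu[ua]/q^{m-j}$, for $a\in Q$; these sizes are integers. If $(i,y)$ is in the set of index $a$, put $G_{j+1}(i,yb)=ua$ for all $b\in Q$. In the end, the $s$ maps $G_m(i,\cdot)$ are triangular, and their graphs have total head count $\mu$.

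Now let $\mu$ be a staircase, and let $u$ be a non-zero word of length $j$. The $q^{m-j}$ words beginning with $u$ avoid $Y_0$, and each $Y_d$ contains all or none of them. So $q^{m-j+1}$ divides $\mu[u]$. For $u=0^j$, this follows by induction on $j$ from $\mu[0^j]=\mu[0^{j-1}]-\sum_{a\neq0}\mu[0^{j-1}a]$, starting with the hypothesis on the sum.
\end{proof}

The last tool joins prescribed labels by walks.

\begin{lemma}\label{lem:routing}
Consider a multiset of pairs $(y,y')$ whose tail and head counts are both equal to a constant $U$ divisible by $q^2$. Then one can choose, for each pair, a sequence $y=y^0,y^1,\dots,y^{2m+2}=y'$ in $Y$, so that all the steps $(y^{t-1},y^t)$ together form a triangular multiset.
\end{lemma}

\begin{proof}
Append a letter to each $y$ and each $y'$, obtaining $z,z'\in Q^{m+1}$, so that every word occurs $U/q$ times as $z$ and $U/q$ times as $z'$. We give each pair a word $\gamma\in Q^{m+1}$ such that, for every $j\in[m+1]$, each of
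\[
(\gamma_1,\dots,\gamma_j,z_j,\dots,z_{m+1})\quad\text{and}\quad(\gamma_1,\dots,\gamma_j,z'_j,\dots,z'_{m+1})
\]
is equidistributed on $Q^{m+2}$. Suppose $\gamma_1,\dots,\gamma_{j-1}$ are chosen. For each pair, draw an edge from $(\gamma_1,\dots,\gamma_{j-1},z_j,\dots,z_{m+1})$ to $(\gamma_1,\dots,\gamma_{j-1},z'_j,\dots,z'_{m+1})$. This is a $(U/q)$-regular bipartite multigraph on two copies of $Q^{m+1}$. By K\H{o}nig's theorem it is a union of $U/q$ perfect matchings. Use each value of $\gamma_j$ on $U/q^2$ of them.

Pass from $z$ to $\gamma$ by replacing the letters from left to right, and then from $\gamma$ to $z'$ by replacing them from right to left. This gives words $z^0,\dots,z^{2m+2}$. If step $t$ concerns position $j$, then $z^t=z^{t-1}+ae_j$, where $e_j$ is the $j$th unit vector, and $(z^{t-1},a)$ is equidistributed.

Let $R$ move the last letter of a word to the front, and write $R^t(z^t)=(y^t,b^t)$ with $b^t\in Q$. Then $y^0=y$ and $y^{2m+2}=y'$. Also $y^t=\sigma_{b^{t-1}}(y^{t-1})+av$, where $v$ consists of the first $m$ letters of $R^t(e_j)$. Once $t$, $a$ and $b^{t-1}$ are fixed, this map is triangular and $y^{t-1}$ is equidistributed on $Y$.
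\end{proof}

\section{Regular labels}\label{sec:labels}

The goal of this section is a labelling that is a slicing except for a few blocks of low dimension. Given $\lambda:V\to Y$ and $X\subseteq V$, we write $\mu_X$ and $\nu_X$ for the tail and head counts of the pairs $(\lambda(x),\lambda(f(x)))$, $x\in X$.

\begin{lemma}\label{lem:labels}
There is a small integer $B'$ with the following property. Let $f:V\to V$ be a $c$-bounded system, let $m\geq1$, and let $V$ be partitioned into at most four parts. Then there is a labelling $\lambda:V\to Q^m$ such that:
\begin{itemize}
\item each part is a disjoint union of blocks, and in total at most $q^cB'$ of these blocks are not slices;
\item $\mu_X$ and $\nu_X$ are staircases for each part $X$.
\end{itemize}
\end{lemma}

A slice contributes $1$ to $\mu_X(y)$, and any other block contributes $0$ or $1$. So the first property implies that each part $X$ satisfies
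\begin{equation}\label{eq:uniform}
\bigl|\mu_X(y)-|X|/q^m\bigr|\leq q^cB'\qquad\text{for all }y\in Y.
\end{equation}

We first give each point an address, on which $f$ acts by deleting or appending a suffix. We then get the labels by reading the addresses through moving windows.

\subsection{Addresses}

A \emph{sunflower} is a family of sets whose pairwise intersections are all equal to the same set, its kernel. Erd\H{o}s and Rado \cite{ER60} proved that any family of more than $b!(t-1)^b$ sets of size $b$ contains a sunflower with $t$ members.

\begin{lemma}\label{lem:groups}
Consider a list of at most $q^n$ vectors of $\mathbb N^D$ whose sum is at most $q^n$ in each coordinate, and let $b=nDq$. The list can be partitioned into \emph{groups} of at most $b$ vectors, and the groups into at most $2qb^3$ \emph{classes}, so that in each class the number of groups is a power of $q$ and all the groups have the same sum.
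\end{lemma}

\begin{proof}
There are at most $(q^n+1)^D\leq2^b$ possible subset sums. Suppose that $M\geq1$ vectors are not yet grouped, and let $t=\lceil M/(2b^2)\rceil$. We claim that they contain $t$ disjoint non-empty sets of size at most $b$ with the same sum.

This is clear if $t=1$. Otherwise, some sum is shared by at least
\[
2^{-b}\binom Mb\geq\Bigl(\frac M{2b}\Bigr)^b>b!\,(t-1)^b
\]
sets of size $b$. Take a sunflower with $t$ members among them and remove its kernel. This proves the claim.

Make a class from $q^\kappa$ of these sets, with $\kappa$ as large as possible. It uses at least $M/(2qb^2)$ vectors. After $2qb^3$ such rounds, at most $q^ne^{-b}<1$ vectors remain.
\end{proof}

Two words are \emph{comparable} if one is a prefix of the other. Suppose that each point of a system has a colour and an \emph{address}, which is a word over $Q$ of any length.

\begin{definition}[regular set of arcs]
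A set $E$ of arcs is \emph{regular} if the two ends of each arc of $E$ have comparable addresses and if, for all colours $\alpha,\beta$ and comparable words $u,u'$, the number of arcs of $E$ from a point of colour $\alpha$ and address $u$ to a point of colour $\beta$ and address $u'$ depends only on $(\alpha,\beta,|u|,|u'|)$. This function of $(\alpha,\beta,k,k')$ is the \emph{profile} of $E$.
\end{definition}

There are $q^{\max(k,k')}$ comparable pairs of lengths $k,k'$, and at most $q^n$ arcs. So a profile vanishes unless $k,k'\leq n$.

\begin{lemma}\label{lem:addresses}
There is a small integer $B$ such that, in any system coloured with at most $n^3$ colours, one can choose addresses so that the set of all arcs is regular and no address is shared by more than $B$ points.
\end{lemma}

\begin{proof}
Let $r=\lceil\sqrt{n/\log n}\,\rceil$ and $s=q^{\lceil n/r\rceil}$.

\medskip
(1) \emph{If $U\subseteq V$ induces a connected subgraph, one can delete at most $s$ points of $U$ so that all remaining components have at most $|U|/s$ points.}

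The subgraph has at most $|U|$ arcs, so deleting one point leaves a forest. Root its trees. As long as some point has more than $|U|/s$ descendants, itself included, delete a lowest such point and disregard its descendants from then on. This happens fewer than $s$ times, which proves (1).

\medskip
We define \emph{clusters} recursively. The only cluster of level $0$ is $V$, and its \emph{children} are the components of the system, which are the clusters of level $1$. In a cluster of level $i\in[r]$, the points deleted by (1) get level $i$. The remaining components are its children, and are clusters of level $i+1$. Since $s^r\geq q^n$, clusters of level $r+1$ are single points, and these get level $r+1$. We add the level of each point to its colour; regularity for the new colours implies regularity for the old ones.

Let $E(U)$ be the set of arcs with at least one end in the cluster $U$. If $U$ has level $i$, then every end of level greater than $i$ of an arc of $E(U)$ lies in a child of $U$. No arc joins two distinct children, so the sets $E(U')$ of the children $U'$ are disjoint. Profiles are vectors of dimension $D=(n^3(r+1))^2(n+1)^2$. Put $b=nDq$, $B_{r+1}=1$ and $B_i=s+2qb^4B_{i+1}$.

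\medskip
(2) \emph{For each cluster $U$ of level $i$ there are addresses $p_U(x)$, $x\in V$, which are empty unless $x$ lies in a child of $U$, such that $E(U)$ is regular and no address is shared by more than $B_i$ points of $U$.}

We use downward induction on $i$. If $U$ has no child, all addresses are empty and there is nothing to prove. Otherwise, apply Lemma~\ref{lem:groups} to the profiles of the children. In a class with $q^\kappa$ groups, name the groups by the words of length $\kappa$. If $x$ lies in a child $U'$ whose group is named $v$, let $p_U(x)$ be $v$ followed by $p_{U'}(x)$. Within each class, an address determines the group. So at most $s+2qb^3\cdot b\cdot B_{i+1}=B_i$ points of $U$ share an address.

To check regularity, let the $j$th class have $q^{\kappa_j}$ groups, each with sum $a_j$. Fix colours $\alpha,\beta$. If both have level greater than $i$, the corresponding arcs of $E(U)$ lie inside children. Their ends have comparable addresses, and the number of them from $u$ to a comparable word $u'$ is
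\[
\sum_{j:\ \kappa_j\leq\min(|u|,|u'|)}a_j(\alpha,\beta,|u|-\kappa_j,|u'|-\kappa_j).
\]
If only $\alpha$ has level greater than $i$, the heads have empty addresses. The number is then $0$ if $u'$ is non-empty, and $\sum_{j:\,\kappa_j\leq|u|}a_j(\alpha,\beta,|u|-\kappa_j,0)$ otherwise. The case where only $\beta$ has level greater than $i$ is symmetric. If neither has, both addresses are empty. In all cases the number depends only on the colours and the lengths. This proves (2).

\medskip
Take $U=V$ and $B=B_0$. Since $\log_q(2qb^4)=O(\log n)$, we have $\log_qB=O(n/r+r\log n)$, so $B$ is small.
\end{proof}

\subsection{Windows}

A letter that keeps its place in the label would create a loop in the interaction graph. We therefore make every letter move to the right at each step.

\begin{proof}[\bf Proof of Lemma~\ref{lem:labels}]
Let $w=\lceil\sqrt n\,\rceil\geq3$, and let $\ell(x)$ be the length of the cycle reached from $x$.

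\medskip
\emph{Phases.} Choose $\theta:V\to\Z_w$ such that $\theta(f(x))-\theta(x)\in\{1,2\}$ unless $x$ is on a cycle of length at most $w$. On a cycle of length $\ell>w$ this is possible because $[\ell,2\ell]$ contains a multiple of $w$. For non-periodic $x$ we put $\theta(x)=\theta(f(x))-1$. Likewise, when $\ell(x)\leq w$, choose $\psi(x)\in\Z_{\ell(x)}$ so that $\psi(f(x))=\psi(x)+1$.

The colour of $x$ records its part and $\theta(x)$. If $\ell(x)\leq w$, it also records $\ell(x)$, $\psi(x)$ and whether $x$ is periodic. There are at most $4w(1+2w^2)\leq n^3$ colours. Take the addresses given by Lemma~\ref{lem:addresses}. By regularity, if a point has an address of length $k$, then at least $q^k$ points have its colour. As $f$ is $c$-bounded, we obtain:
\begin{equation}\label{eq:periodic}
\text{a point on a cycle of length $\ell\leq w$ has an address of length at most $c\ell$.}
\end{equation}

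\medskip
\emph{Labels.} For a point $x$, cut the positions $1,2,3,\dots$ into consecutive \emph{segments}. If $\ell(x)\leq w$, we start with $c$ segments \emph{of the first kind}, of length $\ell(x)$. All other segments are \emph{of the second kind} and have length $w$. A segment is \emph{complete} if the address of $x$ covers it.

Let a complete segment have length $e$ and letters $a_0,\dots,a_{e-1}$, indexed modulo $e$. Its \emph{window} is the word
\[
a_{t-1}\,a_{t-2}\cdots a_{t-e'},
\]
where $(t,e')=(\psi(x),e-1)$ for the first kind and $(t,e')=(\theta(x),e-2)$ for the second. Let $J$ be least such that the numbers $e'$ of the first $J$ segments sum to at least $m$, and decrease $e'$ in the $J$th segment to make the sum exactly $m$. If exactly $j$ of the first $J$ segments are complete, with windows $v_1,\dots,v_j$, we put
\[
\lambda(x)=0\cdots0\,v_j\cdots v_2\,v_1\in Q^m.
\]
The letters of the address that appear in these windows are said to be \emph{read}. Their positions depend only on the colour of $x$ and on the length of its address.

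\medskip
\emph{Staircases.} Fix colours $\alpha,\beta$ and lengths $k,k'$. By regularity, the corresponding arcs can be split into \emph{sheets}, each having exactly one arc for every word $z$ of length $\max(k,k')$. The tail and head addresses of this arc are the prefixes of $z$ of lengths $k$ and $k'$.

Within a sheet, the label of the tail consists of zeros followed by $d$ letters of $z$ at fixed distinct positions. So it is equidistributed on $Y_d$. If $d\geq1$, some segment is complete and has an unread letter, so the multiplicity is divisible by $q$. The same applies to the head. The tails of a sheet all lie in one part. Summing over sheets shows that $\mu_X$ and $\nu_X$ are staircases.

\medskip
\emph{Blocks.} Split each sheet according to the letters of $z$ that the tail does not read. On each piece, $\lambda$ maps the tails bijectively onto $Y_d$.

Consider a letter of the label of the head. Either it is constant on the piece, or it is a letter of $z$ that the tail also reads. In the second case it lies in a segment complete for both ends, and the two windows of this segment occupy the same places in the two labels. From tail to head, the phase $t$ of the segment increases by some $\delta$ with $1\leq\delta\leq e-e'$. For a segment of the second kind this uses \eqref{eq:periodic}, which shows that the tail is not on a cycle of length at most $w$. So if the letter is the $i$th of the window of the tail, it is the $(i+\delta)$th of the window of the head; there is no wrap-around since $i+\delta\leq e$.

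Thus each letter of the head label is a constant or a copy of an earlier letter of the tail label. The tails of each piece therefore form a block.

\medskip
\emph{Counting.} A block that is not a slice contains a point with label $0$ and fewer than $J$ complete segments. In the address of such a point all read letters are $0$, and at most $c+2n/w+w\leq c+3w$ letters are unread. For each colour and each length this leaves at most $q^{c+3w}$ addresses. Hence $B'=n^3(n+1)q^{3w}B$ has the required property.
\end{proof}

\section{Many images outside short cycles}\label{sec:base}

Put $L=10n$, and call a cycle \emph{short} if its length is at most $L$. Let $C=8Lq^3B'$, which is small. This section proves the following.

\begin{lemma}\label{lem:base}
Let $f:V\to V$ be a $c$-bounded system, let $m\geq1$, and suppose that $q^{m+1}$ divides $|V|$. If at least $Cq^{m+c}$ images lie outside short cycles, then $f$ has an $m$-slicing with at most $2\rho(f)/q^m$ active slices.
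\end{lemma}

Throughout the section $f$, $c$ and $m$ are as in this statement, and
\[
W=q^{c+1}B',\qquad \phi=2q^2W.
\]
A slicing is \emph{good} if at most $W$ of its slices contain both a leaf and an image. A good slicing has at most $\rho(f)/q^m+W\leq2\rho(f)/q^m$ active slices, so it is enough to find one.

Let $A$ be the set of points that have a leaf among their pre-images. A point is \emph{bare} if it has exactly one pre-image and is not in $A$. A \emph{thread} is a directed path $x_0\to x_1\to\dots\to x_{4m+5}$ of distinct bare points. We show that a good slicing exists if $A$ is large, or if there are many disjoint threads. We then check that one of these cases occurs.

\subsection{Many leaves}

\begin{lemma}\label{lem:leaves}
If $|A|\geq\phi q^m$, then $f$ has a good $m$-slicing.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the set of leaves and $X=V\setminus\Lambda$. Apply Lemma~\ref{lem:labels} with the parts $\Lambda$, $A$ and $X\setminus A$. Let $\kappa$ be the head count of the missing pairs of the blocks of $X$. By Lemma~\ref{lem:missing} and \eqref{eq:uniform},
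\[
\kappa\leq qW\leq\phi-W\leq\mu_A\leq\nu_\Lambda.
\]
The function $\nu_X+\kappa$ is the head count of a triangular multiset, and $\nu_X+\nu_\Lambda$ is a staircase of sum $|V|$. By Lemma~\ref{lem:divisible} both are divisible. So $\nu_\Lambda-\kappa$ is divisible and non-negative, and hence is the head count of a triangular multiset $H$.

The missing pairs and $H$ together have head count $\nu_\Lambda$. We can thus match them bijectively with the leaves, so that each leaf $x$ gets a pair $(y,\lambda(f(x)))$. Replace the label of $x$ by $y$. No image changes its label. Each block of $X$ is now completed into a slice by the leaves matched with its missing pairs, and the leaves matched with $H$ form idle slices.
\end{proof}

\subsection{Many threads}

The inner points of a thread can also be labelled freely, but the labels of its ends are imposed. We use the middle arcs of threads to realize the missing pairs, and Lemma~\ref{lem:routing} to connect them to the ends.

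\begin{lemma}\label{lem:threads}
If there are $\phi q^m$ disjoint threads, then $f$ has a good $m$-slicing.
\end{lemma}

\begin{proof}
Fix exactly $\phi q^m$ disjoint threads. Let $S$ and $E$ be the sets of their first and last points. Delete their inner points, and redirect all of $S$ to one point of $S$. The result is a system whose only new cycle is a fixed point, so it is $(c+1)$-bounded. Apply Lemma~\ref{lem:labels} to it, the parts being $S$, $E$, the leaves of $f$, and the rest. By \eqref{eq:uniform}, $\mu_S$ and $\mu_E$ take values in $[\phi-W,\phi+W]$.

Let $X$ be the union of the three parts other than $S$; on $X$ the new system agrees with $f$. Let $N$ be the number of blocks of $X$. Their missing pairs have tail count $N-\mu_X$, with values in $[0,W]$, and head count $\kappa\leq qW$.

\medskip
\emph{Balancing the missing pairs.} Let $t$ be the least integer such that $t\geq(q+2)W$ and $q$ divides $t+N$. Then $t+2W\leq(2q+3)W\leq\phi$. The function
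\[
\xi=t+(N-\mu_X)+\mu_E-\mu_S-\kappa
\]
is non-negative and has sum $tq^m$. Moreover,
\[
\xi=(t+N-\mu_X+\nu_X+\mu_E-\mu_S)-(\nu_X+\kappa).
\]
The first term is a staircase of sum $(t+N)q^m$, and the second is the head count of a triangular multiset. By Lemma~\ref{lem:divisible}, $\xi$ is the head count of a triangular multiset $H$, whose tail count is then $t$.

Let $I$ consist of $H$ and the missing pairs, and let $I^-$ and $I^+$ be its tail and head counts. Then
\[
t\leq I^-\leq t+W\qquad\text{and}\qquad I^++\mu_S=I^-+\mu_E.
\]
We have $|I|=iq^m$ with $i=t+N-|X|/q^m$. Since $|X|=|V|-(4m+5)\phi q^m$ is divisible by $q^{m+1}$, the number $i$ is a multiple of $q$. Also $W\leq t\leq i\leq t+W\leq\phi$. Finally, the function
\[
\omega=2\phi-I^--\mu_E=2\phi-I^+-\mu_S
\]
is non-negative, because $t+2W\leq\phi$, and its sum is $(\phi-i)q^m$.

\medskip
\emph{Labelling the threads.} For each $y\in Y$, select $\phi-i$ threads with $\lambda(x_0)=y$; this is possible since $\mu_S(y)\geq\phi-W$. Give their points $x_1$ the labels $\sigma_b(y)$, using each $b\in Q$ equally often. The points $x_0$ of the selected threads then form $\phi-i$ slices, and each word labels $\phi-i$ of their points $x_1$. Label their points $x_{2m+3}$ so that each word $y$ is used $\omega(y)$ times.

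Match the other $iq^m$ threads with the pairs of $I$. In a thread matched with $(y,y')$, give $x_{2m+2}$ the label $y$ and $x_{2m+3}$ the label $y'$. The points $x_{2m+2}$ of these threads complete the blocks of $X$ into slices, and form $t$ further slices corresponding to $H$.

In every thread, two subpaths of length $2m+2$ remain, with labelled ends and unlabelled interiors. One goes from $x_{2m+3}$ to $x_{4m+5}$. The other goes from $x_1$ to $x_{2m+3}$ if the thread is selected, and from $x_0$ to $x_{2m+2}$ otherwise. The pairs of end labels of all these subpaths have tail count $\mu_S+I^++\omega=2\phi$ and head count $I^-+\omega+\mu_E=2\phi$. Label the interiors by Lemma~\ref{lem:routing}. The tails of the arcs of these subpaths, which are all the remaining points, then split into slices.

Threads contain no leaf. So a slice containing both a leaf and an image must come from a block of $X$ that was not a slice, and there are at most $W$ of those.
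\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:base}]
Consider the restriction of $f$ to its set of images. A point with no pre-image under this restriction belongs to $A$. The average number of pre-images is one, so at most $|A|$ points have two or more. Hence at most $2|A|$ images are not bare.

Take a maximal family of $F$ disjoint threads, and note that a thread has $4m+6\leq L$ points. The bare points outside these threads induce disjoint cycles and paths, each with fewer than $L$ points. Each of these paths starts just after a non-bare image or just after a thread, so there are at most $2|A|+F$ of them. Counting the images outside short cycles, we get
\[
4L\phi q^m=Cq^{m+c}\leq2|A|+LF+(L-1)(2|A|+F)\leq2L(|A|+F).
\]
So $|A|\geq\phi q^m$ or $F\geq\phi q^m$, and Lemma~\ref{lem:leaves} or Lemma~\ref{lem:threads} applies.
\end{proof}

\section{Short cycles}\label{sec:short}

It remains to treat systems in which almost all images lie on short cycles. We build the labels $\Delta$ letters at a time, where $\Delta=\lceil\sqrt{n\log n}\,\rceil$. Put $Z=Q^\Delta$, $P=q^\Delta$, $K=12qL^2$ and
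\[
T(m,c)=2CL^2P^4K^{m/\Delta}q^{m+c}.
\]

\begin{lemma}\label{lem:main}
Let $m\geq0$ be a multiple of $\Delta$ and let $c\geq2$. Let $f:V\to V$ be a $c$-bounded system such that $P^2q^{m+c}$ divides $|V|$ and $\rho(f)\geq T(m,c)$. If $q$ is odd, suppose also that $|\Fix(f^2)|\leq q^c$. Then $f$ has an $m$-slicing with at most $2\rho(f)/q^m$ active slices.
\end{lemma}

\begin{proof}[\bf Proof of the upper bounds in Theorems~\ref{thm:even} and~\ref{thm:all}]
Let $f\in F(n,q)$. Let $c\geq2$ be the least integer such that $c\geq\eta(f)$ and, if $q$ is odd, $q^c\geq|\Fix(f^2)|$. If $\rho(f)<T(0,c)$, apply Lemma~\ref{lem:slicing} to the $0$-slicing; this suffices because $T(0,c)/q^c$ is small.

Otherwise, let $m$ be the largest multiple of $\Delta$ with $T(m,c)\leq\rho(f)$. Then $P^2q^{m+c}$ is a power of $q$ not exceeding $q^n$, so Lemma~\ref{lem:main} applies. The number of active slices it gives is less than
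\[
2T(m+\Delta,c)/q^m\leq4CL^2P^5K^{n/\Delta+1}q^c=q^{c+O(\sqrt{n\log n})}.
\]
Lemma~\ref{lem:slicing} concludes the proof.
\end{proof}

\subsection{Three constructions}

The first construction lengthens the labels of a slicing. Suppose that $f$ has a $d$-slicing with labelling $\lambda$, and that $\zeta:V\to Z$ is such that $\zeta$ and $\zeta\circ f$ are constant on each slice. The pair of these two values is the \emph{trace} of the slice.

\begin{lemma}\label{lem:product}
If the traces of $P$ slices form the graph of a triangular map of $Z$, then their union is a slice for the labelling $(\zeta,\lambda):V\to Q^{\Delta+d}$.
\end{lemma}

\begin{proof}
If the slice of trace $(z,g(z))$ has map $g^z$, then the union has map $(z,y)\mapsto(g(z),g^z(y))$, which is triangular.
\end{proof}

The second construction slices many cycles of equal length. A \emph{$d$-bundle} is a family of $q^{d+c}$ cycles of the same length $\ell$, each written $x_0\to\dots\to x_{\ell-1}\to x_0$. Its $t$th \emph{layer} is the set of the points $x_t$.

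\begin{lemma}\label{lem:bundle}
If $c\geq2$ and $d+c\leq c\ell$, then a $d$-bundle has a $d$-slicing in which each layer consists of $q^c$ slices.
\end{lemma}

\begin{proof}
The interval $[\ell,c\ell]$ contains a multiple of $d+c$: either $d+c$ itself or, if $d+c<\ell$, one in $[\ell,2\ell]$. Write this multiple as $e_0+\dots+e_{\ell-1}$ with $1\leq e_t\leq c$. Name the cycles by the words of $Q^{d+c}$. Label $x_t$ by the first $d$ letters of the name of its cycle, after a cyclic rotation by $e_0+\dots+e_{t-1}$ places to the right. Fixing the last $c$ letters of the rotated name defines a slice, since the next label consists of $e_t$ fixed letters followed by the present label, cut to length $d$.
\end{proof}

The third construction provides the traces. It requires $\ell\geq3$. By a \emph{closed walk} of length $\ell$ we mean any cyclic sequence of $\ell$ words of $Z$; its \emph{steps} are its $\ell$ consecutive pairs.

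\begin{lemma}\label{lem:walks}
Let $\ell\geq3$, let $s\geq0$ be a multiple of $P^2$, and let $M\geq qPs$ be a multiple of $P^3$. There are $M$ closed walks of length $\ell$ whose steps, together with $s$ copies of $(0,0)$, form a triangular multiset.
\end{lemma}

\begin{proof}
For $z\in Z$ consider two families of $P^2$ closed walks of length $\ell$, indexed by $(a,b)\in Z^2$:
\[
\mathcal A_z:\ z,\ \sigma_0(z),\ a,b,a,b,\dots\qquad\qquad \mathcal B_z:\ z,\ a,b,a,b,\dots
\]
The word just before the first $a$ is the \emph{entry} of the family. At any step that leaves an $a$ or a $b$, the tail is equidistributed and independent of the head, so these steps form graphs of constant maps. The steps leaving the entry $v$ give each pair $(v,a)$ exactly $P$ times. So they too form graphs of constant maps, provided that every $v\in Z$ is the entry of the same number of families.

Take $\mathcal A_z$ once for each $z\neq0$. Each $v$ is then the entry of at most $q$ families; add copies of $\mathcal B_v$ to make it exactly $q$. This gives $qP^3$ walks. The steps not yet accounted for are $P^2$ copies of $(z,\sigma_0(z))$ for each $z\neq0$. With $P^2$ copies of $(0,0)$, they form graphs of $\sigma_0$.

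Doing this $s/P^2$ times uses $qPs$ walks. The number of walks still needed is a multiple of $P^3$, and we obtain them $P^3$ at a time by taking each $\mathcal B_z$ once.
\end{proof}

\subsection{The induction}

\begin{proof}[\bf Proof of Lemma~\ref{lem:main}]
We use induction on $m$, the case $m=0$ being trivial. Let $m\geq\Delta$, and put $d=m-\Delta$, $u=q^{m+c}$ and $T=T(m,c)$.

By Lemma~\ref{lem:base}, we may assume that fewer than $Cu$ images lie outside short cycles. Then short cycles cover at least $T/2$ points. So for some $\ell\leq L$ there are at least $T/(2L^2)\geq P^4u$ cycles of length $\ell$. As $f$ is $c$-bounded, $m+c+4\Delta\leq c\ell$. In particular $\ell\geq2$, and the extra hypothesis gives $\ell\geq3$ when $q$ is odd.

Put $c'=c$ if $\ell\geq3$, and $c'=c-\Delta$ if $\ell=2$; in both cases $c'\geq2$. Let $T'=T(d,c')$. Then $T'=T/(PK)$ if $\ell\geq3$, and $T'=T/(P^2K)$ if $\ell=2$. In both cases
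\[
T'\geq2CL^2P^2u.
\]

\medskip
\emph{Other short cycles.} As long as there are $P^2u$ short cycles of a common length $\ell'\neq\ell$, remove that many. Their existence implies $m+c\leq c\ell'$, so they form $P^2$ $m$-bundles, and Lemma~\ref{lem:bundle} gives them an $m$-slicing. What remains has size divisible by $P^2u$. It consists of the components that are cycles of length $\ell$, and of a union $R$ of other components.

We must take care of short cycles that have trees attached, since these cannot be removed alone. Each component that is not a cycle contains a point of the set $A$ of Section~\ref{sec:base}. If $|A|\geq\phi q^m$, the proof of Lemma~\ref{lem:leaves}, which does not use the hypothesis on short cycles, gives a good $m$-slicing. This slicing has at most $\rho(f)/q^m+W\leq2\rho(f)/q^m$ active slices, and we are done. So we may assume that fewer than $\phi q^m=Cu/(4L)$ components are not cycles. Their short cycles contain at most $Cu/4$ points.

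Accordingly, in the choice of $\ell$, in the removal above and in what follows, we only count cycles that are whole components. These still cover at least $T-5Cu/4\geq T/2$ points, so the bounds on the cycles of length $\ell$ stand. The number of images in $R$ is at most $5Cu/4+L^2P^2u\leq T'$.

\medskip
\emph{Use of the induction hypothesis.} In each of the two cases below, we distribute the components of $R$ and some cycles of length $\ell$ among disjoint subsystems $V_z$, indexed by some words $z\in Z$. Each $V_z$ will have between $T'$ and $2T'$ images and will satisfy the hypotheses of the lemma for $(d,c')$. The other cycles of length $\ell$ are called \emph{free}.

By induction, $V_z$ has a $d$-slicing with at most $4T'/q^d$ active slices. Set aside idle slices in batches of $P^3q^c$, that is, of $P^2u$ points, as long as possible. The number $r_z$ of slices that we keep satisfies
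\[
r_zq^d\leq4T'+P^2u\leq5T'.
\]
Put $\zeta=z$ on the kept slices. They contain all the images of $V_z$, so their trace is $(z,z)$. Spread the values of $\zeta$ evenly over the slices set aside. Their traces form graphs of the constant map $z$, so by Lemma~\ref{lem:product} they merge into idle slices with labels of length $m$.

It remains to slice the free cycles so that their traces, together with those of the kept slices, form a triangular multiset. Lemma~\ref{lem:product} then gives an $m$-slicing of $f$. At most $\sum_zr_zq^d\leq5T/K\leq\rho(f)$ leaves are not set aside, so this slicing has at most $2\rho(f)/q^m$ active slices.

\begin{itemize}
\item Case 1: $\ell\geq3$. We use a single subsystem $V_0$. Start with $R$ and all the cycles of length $\ell$, and free these cycles in batches of $P^2u$ as long as at least $T'$ images remain. Since $R$ has at most $T'$ images, we end with at most $T'+LP^2u\leq2T'$ images. The size of $V_0$ is divisible by $P^2u$, so the hypotheses hold for $(d,c)$, and $s=r_0/q^c$ is a multiple of $P^3$.

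The free cycles form $M$ $d$-bundles, where $P^3$ divides $M$. Their number is
\[
Mq^{d+c}\geq\frac T{2L^2}-2T'\geq\frac{5qT}K=5qPT'\geq qP\,r_0q^d,
\]
so $M\geq qPs$. Slice the bundles by Lemma~\ref{lem:bundle}, and match them with the closed walks of Lemma~\ref{lem:walks}. On the $t$th layer of a bundle, let $\zeta$ be the $t$th word of its walk. The traces of the kept slices and of the bundles then form $q^c$ copies of the triangular multiset of Lemma~\ref{lem:walks}.

\item Case 2: $\ell=2$. Then $q$ is even, and so is $|R|$. We use one subsystem for each $z\in Z$. List the components of $R$ that have a fixed point, those of odd size first. There are at most $q^c=Pq^{c'}$ of them. Fill the $P$ sets $V_z$ one after the other, with $q^{c'}$ components each, until the list is exhausted. Since $q^{c'}$ is even, all these sets have even size, except possibly one. Add the other components of $R$ to that one, or to any if there is no exception. Now all sizes are even.

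Add cycles of length $2$ to each $V_z$ until it has at least $T'$ images and its size is divisible by $u=P^2q^{d+c'}$. It then has at most $T'+u\leq2T'$ images. There are enough cycles for this, since $2PT'\leq T/L^2$. Each $V_z$ has at most $q^{c'}$ fixed points. From $T/L^2\leq|\Fix(f^2)|\leq q^{2c}$ we get $2T'\leq q^{2c'}$, so $V_z$ has at most $q^{2c'}$ periodic points. Hence $V_z$ is $c'$-bounded, and the hypotheses hold for $(d,c')$. Each $r_z$ is a multiple of $Pq^c$.

The number of points in the kept slices and the free cycles is divisible by $P^2u$. Write it as $P^2q^ds$, so that $Pq^c$ divides $s$. These points include at least $T/L^2$ points on cycles of length $2$, so $sq^d\geq T/(L^2P^2)\geq5T'$. Thus $s\geq r_z$ for all $z$.

Allot $sq^d$ free cycles to each unordered pair $\{z,z'\}$ of distinct words, and $(s-r_z)q^d/2$ free cycles to each word $z$. This uses exactly the free cycles. Because $P$ is even, all these numbers are multiples of $q^{d+c}$. So each allotment is a union of $d$-bundles, which we slice by Lemma~\ref{lem:bundle}. Let $\zeta$ take the values $z$ and $z'$ on the two layers of a bundle allotted to $\{z,z'\}$, and the value $z$ on both layers of a bundle allotted to $z$. Every element of $Z\times Z$ is now the trace of exactly $s$ slices, so the traces form graphs of constant maps.\qedhere
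\end{itemize}
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first recall the standard proof of \eqref{eq:fb}, which gives $\tau(f)\geq\eta(f)$. Let $I$ be a feedback vertex set of $G(f)$. Order the other vertices so that each comes after its in-neighbours outside $I$. Suppose that the orbits of $x,y\in\Fix(f^\ell)$ agree on $I$ at times $0,\dots,\ell-1$, and hence at all times. If they agree at all times on the in-neighbours of a vertex, they agree on that vertex at all positive times, and by periodicity at time $0$. By induction along the order, $x=y$. So $|\Fix(f^\ell)|\leq q^{\ell|I|}$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:odd}]
The network $f$ is an involution with exactly one fixed point, so $\eta(f)=n/2$. Let $h$ be isomorphic to $f$. We show that $G(h)$ has a loop on every vertex.

Suppose that $h_i$ does not depend on $x_i$. For $a,b\in Q$, let $X_{a,b}$ be the set of $x$ with $x_i=a$ and $h_i(x)=b$. Then $|X_{a,b}|$ does not depend on $a$. Since $h$ is an involution, it exchanges $X_{a,b}$ and $X_{b,a}$. So all these sets have the same size $q^{n-2}$, which is odd. The involution $h$ therefore has a fixed point in each of the $q$ disjoint sets $X_{a,a}$, a contradiction.
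\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{itemize}
\item We do not know the true order of the error term. It comes mainly from Lemma~\ref{lem:addresses}, whose cost $n/r+r\log n$ is smallest for $r$ near $\sqrt{n/\log n}$; the windows and the induction of Section~\ref{sec:short} involve similar trade-offs. For even $q$ we have no example in which $\tau(f)-\eta(f)$ is unbounded. Is it always $O(\log n)$? Is $\tau(f)$ bounded by a constant for nilpotent $f$?

\item For odd $q$, Theorem~\ref{thm:all} determines $\tau(f)$ up to the error term when $\log_q|\Fix(f^2)|\leq\eta(f)$, and only within a factor $2$ otherwise. An asymptotic formula valid for all $f$ would have to account for the parity obstruction of Theorem~\ref{thm:odd}.

\item A small feedback number cannot always be combined with few arcs. The proof of the bound $\lfloor n^2/4\rfloor$ in \cite{BPPR23} only uses that $f$ has $q^{\lfloor n/2\rfloor}$ images, all but one of which have a single pre-image. Some nilpotent networks have this property: take a path leading to a fixed point, and send all other configurations to that fixed point. For such an $f$, every digraph in $\G(f)$ has at least $\lfloor n^2/4\rfloor$ arcs, while one of them has feedback number $O(\sqrt{n\log n})$. It would be interesting to find a formula, analogous to Theorem~\ref{thm:even}, for the least number of arcs of a digraph in $\G(f)$.
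\end{itemize}

\end{document}
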